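# Exact limit on the slowing down of time in the field theory of gravitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the field theory of gravitation with a massive graviton, consider a regular static spherical body much smaller than the graviton Compton length, whose matter obeys the null energy condition. It is proved that, if the tangential pressure does not exceed the energy density, clocks outside the body run at no less than $(\sqrt2-1)/\sqrt5\approx0.185$ of the inertial rate, up to an explicit small correction. The limit found earlier is of order $10^{-23}$ for a star. The new constant is exact, and so is the condition on the pressure: any excess of pressure admits bodies at their Schwarzschild radius that pass even the earlier limit. For stationary fields of any shape, the causality principle is derived from the field equations.

&nbsp;

In the General Theory of Relativity (GRT), a static sphere whose pressures are bounded in terms of its density cannot approach its Schwarzschild radius [1–3]. The field theory of gravitation seems to escape this restriction, because it contains a repulsive force that grows as time slows down. We determine when this force can actually hold a body near the Schwarzschild radius.

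The Relativistic Theory of Gravitation (RTG) [4] has a Minkowski metric $\gamma_{\mu\nu}$ and an effective Riemannian metric $g_{\mu\nu}$. In units $G=c=1$ its equations are

$$R_{\mu\nu}=8\pi\Bigl(T_{\mu\nu}-\frac12g_{\mu\nu}T^\alpha_\alpha\Bigr)+\frac{m^2}{2}(g_{\mu\nu}-\gamma_{\mu\nu}),\tag{1}$$

$$D_\nu\bigl(\sqrt{-g}\,g^{\mu\nu}\bigr)=0.\tag{2}$$

Here $1/m$ is the graviton Compton length and $D_\nu$ is the Minkowski covariant derivative. Eq. (2) says that the inertial coordinates $T,x^i$ are harmonic functions for $g_{\mu\nu}$. The theory also postulates the causality principle: the light cone of $g_{\mu\nu}$ must lie within that of $\gamma_{\mu\nu}$.

A static spherically symmetric field has the interval

$$ds^2=U(r)\,dT^2-V(r)\,dr^2-W^2(r)(d\theta^2+\sin^2\theta\,d\phi^2),\tag{3}$$

where $r$ is the Minkowski radius. Thus $\sqrt U$ is the rate of a clock at rest relative to inertial time. Approximate vacuum solutions show that a falling particle meets a turning point of $W$ near the Schwarzschild radius $W_g$ [5,6]. Gershtein, Logunov and Mestvirishvili [7] attributed this to a repulsive force and inferred the restrictions

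$$\sqrt U\ \ge\ \tfrac12mW_g,\qquad W\ \ge\ W_g\tag{4}$$

outside a body.

Interior solutions that use the repulsion were later proposed, one of Schwarzschild type [8] and one for stiff matter [9]. In the latter, $U$ vanishes at the centre and its derivative jumps at the surface. Equilibria with given equations of state were studied in [10], where a critical mass was found, and numerically in [11]. These works do not settle which regular bodies can come close to (4). We answer this from the exact equations, with no equation of state.

We consider fields that do not depend on $T$ and have $g_{00}>0$ and $g^{00}>0$. Such a field is called *regular* if:

- $g_{\mu\nu}$ is of class $C^1$ on the whole Minkowski space;
- it is smooth up to each side of finitely many disjoint smooth closed surfaces, across which the density may jump;
- $g_{\mu\nu}-\gamma_{\mu\nu}\to0$ and $r\,\partial_ig_{\mu\nu}\to0$ as $r\to\infty$.

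Throughout, matter obeys the null energy condition

$$T_{\mu\nu}v^\mu v^\nu\ge0\quad\text{whenever}\quad g_{\mu\nu}v^\mu v^\nu=0.\tag{5}$$

The causality principle then need not be assumed. **Every regular stationary solution of (1), (2), (5), with or without rotation or spatial symmetry, satisfies the causality principle** [see Appendix A]. In linearized GRT the narrowing of light cones under (5) was found by Visser, Bassett and Liberati [12]. It does not extend to gravitational waves [13].

Now let the field (3) be produced by a body of density $\rho$, radial pressure $p_r$ and tangential pressure $p_t$, surrounded by vacuum. The index $s$ marks values on its surface. We put $W_g=2M$, where $M$ is the active mass measured there:

$$M=\Bigl(\frac{W^2}{\sqrt V}\frac{d\sqrt U}{dr}\Bigr)_s .$$

For the Schwarzschild field this is the usual mass. Suppose that

$$p_t\le\kappa\rho\tag{6}$$

with a constant $\kappa>0$. All matter obeying the dominant energy condition satisfies (5), and satisfies (6) with $\kappa=1$.

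For small $U$, the mass term in (1) acts as a fluid whose density and pressure both equal $-m^2/32\pi U$. This is the source of the repulsion. It is negative and has no a priori bound, so the theorems of [1–3] do not apply. However, it contributes $(1-\kappa)m^2/32\pi U$ to $\kappa\rho-p_t$, and this contribution changes sign at $\kappa=1$. The two signs lead to entirely different results.

**Let a regular body satisfy (5) and (6) with $\kappa\le1$, and let $mW\le10^{-2}$ on its surface or on some sphere outside it. Then $W$ increases strictly from the surface outwards, and everywhere outside the body**

$$\sqrt U\ \ge\ \frac{\sqrt{1+\kappa}-\sqrt{\kappa+150\,m^2W_s^2}}{\sqrt{1+4\kappa}}\ >\ 0.18.\tag{7}$$

**If $M>0$, a particle falling radially from infinity meets no turning point outside the body, and**

$$\frac{W_g}{W_s}\le(1-U_s)\Bigl(1+\frac{mW_s}{\sqrt{U_s}}\Bigr)\tag{8}$$

[see Appendix B]. In particular, under the dominant energy condition (4) is replaced by

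$$\sqrt U\ge\frac{\sqrt2-1}{\sqrt5}-34\,m^2W_s^2,\qquad \frac{W_g}{W_s}\le\frac{2+2\sqrt2}{5}+6\,mW_s.\tag{9}$$

The number $(2+2\sqrt2)/5\approx0.966$ is the GRT bound of Karageorgis and Stalker [3] for $p_t\le\rho$. We take from their work the idea of a barrier in a phase plane. In RTG the barrier must withstand the negative density and the possible non-monotonicity of $W$. A separate argument is also needed to connect the surface with infinity, since the exterior solution is not known explicitly.

The constant in (7) cannot be raised. Put

$$N_\kappa=\frac{\sqrt{1+\kappa}-\sqrt\kappa}{\sqrt{1+4\kappa}}.\tag{10}$$

**For $0<\kappa\le1$ and every $N_*$ slightly greater than $N_\kappa$, there is a family of exact regular solutions obeying (5) and (6), with $mW_g\to0$, for which**

$$\sqrt{U_s}=N_*,\qquad W_g/W_s\to1-N_*^2\tag{11}$$

[see Appendix C, case I].

Nor can the condition $\kappa\le1$ be relaxed. **For every $\kappa>1$ and every $\chi\in(0,1)$, there is a family of exact regular solutions obeying (5), (6) and $|p_r|\le\rho$, with $mW_g\to0$, for which**

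$$U_s=(\chi+o(1))\Bigl(\frac{mW_g}{2}\Bigr)^2,\qquad W_s/W_g\to1.\tag{12}$$

**Their vacuum region contains a regular sphere on which $W$ is minimal and $\sqrt U=(1+o(1))\,mW_g/2$** [see Appendix C, case II].

This sphere is the turning point of [5–7], now obtained within a complete exact solution that obeys the causality principle. Since $\chi$ is arbitrary, the first inequality in (4) is not universal. It gives the rate of time on the turning sphere, and the surface of a body may lie below that sphere.

The repulsion also fails to support large masses of ordinary dense matter. **If, in addition to the hypotheses of (7), $p_t\le\rho-\rho_0$ everywhere below the surface, with a constant $\rho_0>m^2/8\pi$, then**

$$W_s<\frac{1.8}{\sqrt{8\pi\rho_0-m^2}}\tag{13}$$

[see the end of Appendix B]. This covers every fluid with $p\ge0$, surface density $\rho_0$ and $dp/d\rho\le1$.

Thus the least possible rate of time outside a static body is discontinuous in $\kappa$. In the limit $mW_s\to0$ it equals $N_\kappa$ for $\kappa\le1$ and zero for every $\kappa>1$. A regular static body at its Schwarzschild radius must violate the dominant energy condition. These conclusions concern equilibrium. We make no claim about time-dependent collapse, the cosmological bounce, or the stability of the anisotropic bodies (11) and (12).

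For a numerical estimate, take the bound $3.6\cdot10^{-66}$ g on the graviton mass given in [7], that is, $m\lesssim10^{-28}\ \mathrm{cm}^{-1}$. The condition $mW_s\le10^{-2}$ then admits all radii up to about $10^{26}$ cm. For a solar mass, (4) allows a surface redshift of order $10^{23}$, whereas (9) allows at most $4.4$. With $\rho_0=2.7\cdot10^{14}\ \mathrm{g/cm^3}$, inequalities (13) and (9) give $W_s<26$ km and $M<9M_\odot$.

## Appendix A. The causality principle for stationary fields

Since $g_{00}>0$, the matrix $g^{ij}$ is negative definite. Hence, for each Euclidean unit vector $n$, the polynomial

$$g^{00}\omega^2-2\omega\,g^{0i}n_i+g^{ij}n_in_j$$

has exactly one positive root $\omega(x,n)$. This root is continuous and tends to 1 at infinity, uniformly in $n$.

Suppose that it exceeds 1 somewhere. Then it attains a maximum $\omega_0>1$ at some $(x_0,n)$. Put

$$\varphi=\omega_0T-n_ix^i,\qquad v^\mu=\nabla^\mu\varphi,\qquad f=v^\mu v_\mu,$$

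where $\nabla$ is the covariant derivative of $g_{\mu\nu}$. The function $f$ is independent of $T$, is non-negative, and vanishes at $x_0$. Eq. (2) gives $\Box\varphi=0$, so Bochner's identity reads

$$\tfrac12\Box f=\nabla^\mu\nabla^\nu\varphi\,\nabla_\mu\nabla_\nu\varphi+R_{\mu\nu}v^\mu v^\nu.\tag{A.1}$$

We evaluate its three terms at $x_0$.

At this minimum $df=0$, so $\Box f=g^{ij}\partial_i\partial_jf\le0$.

The vector $v$ is nonzero and null there, and $df=0$ means $v^\mu\nabla_\mu\nabla_\nu\varphi=0$. In a null frame containing $v$, the first term on the right of (A.1) therefore reduces to the sum of squares of the components along the two spacelike vectors. It is non-negative.

Finally, $v^\mu\partial_\mu\varphi=0$ means $n_iv^i=\omega_0v^0$. As $\omega_0>1$, we have $\gamma_{\mu\nu}v^\mu v^\nu<0$. By (1) and (5),

$$R_{\mu\nu}v^\mu v^\nu=8\pi T_{\mu\nu}v^\mu v^\nu-\frac{m^2}{2}\gamma_{\mu\nu}v^\mu v^\nu>0.\tag{A.2}$$

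This contradicts (A.1).

If $x_0$ lies on a surface of discontinuity, we apply (A.1) on one side. We still have $df=0$, because $f$ is $C^1$. The one-sided Hessian of $f$ is non-negative on a half-space, and hence in all directions, so the contradiction remains.

Thus $\omega(x,n)\le1$. For $\omega>1$, all covectors $(\omega,-n_i)$ are therefore timelike and have the orientation of $dT$. Every future-directed causal vector $u$ of $g_{\mu\nu}$ then satisfies $u^0\ge n_iu^i$ for all $n$, which is the causality principle. For the field (3) it gives

$$e_1\equiv\frac1V\le\frac1U,\qquad e_2\equiv\frac{r^2}{W^2}\le\frac1U.\tag{A.3}$$

## Appendix B. Bounds for a static spherical body

Introduce the proper length $dl=\sqrt V\,dr$ and put

$$N=\sqrt U,\qquad a=\frac{dW}{dl},\qquad b=\frac WN\frac{dN}{dl}.$$

A dot denotes $W\,d/dl$. At the centre $a=1$ and $b=0$. The orthonormal components $G_0,G_1,G_2$ of the Einstein tensor are given by

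$$W^2G_0=1-a^2-2\dot a,\qquad W^2G_1=a^2+2ab-1,\qquad W^2G_2=\dot a+\dot b+b^2.\tag{B.1}$$

Eqs. (1) and (2) become

$$\begin{aligned}
8\pi\rho&=G_0+\tfrac14m^2\,(U^{-1}-e_1-2e_2+2),\\
8\pi p_r&=G_1+\tfrac14m^2\,(U^{-1}-e_1+2e_2-2),\\
8\pi p_t&=G_2+\tfrac14m^2\,(U^{-1}+e_1-2),
\end{aligned}\tag{B.2}$$

$$\frac{dy}{dl}=2Nr,\qquad y\equiv NW^2\frac{dr}{dl}.\tag{B.3}$$

*An inequality on every sphere.* For $\kappa\le1$, Eqs. (B.2) and condition (6) give

$$\kappa G_0-G_2=8\pi(\kappa\rho-p_t)+\frac{m^2}{4}\Bigl[\frac{1-\kappa}{U}+(1+\kappa)(e_1-2)+2\kappa e_2\Bigr]\ge-m^2,\tag{B.4}$$

however small $U$ may be. For $Y=(1+2\kappa)a+b$, Eqs. (B.1) give

$$\dot Y=\kappa-\kappa a^2-b^2-W^2(\kappa G_0-G_2).\tag{B.5}$$

Put

$$Y_\kappa=\sqrt{(1+\kappa)(1+4\kappa)},\quad X=\frac{Y}{Y_\kappa},\quad \Xi=\frac{\kappa a-(1+2\kappa)b}{Y_\kappa},\quad L=\sqrt{1+2m^2W^2}.$$

Then $\kappa a^2+b^2=\kappa X^2+\Xi^2$ and $Y_\kappa a=(1+2\kappa)X+\Xi$. Since $\dot L=2m^2W^2a/L$, we obtain

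$$Y_\kappa(\dot X-\dot L)\le\kappa(1-X^2)-\Xi^2+m^2W^2-\frac{2m^2W^2}{L}\bigl[(1+2\kappa)X+\Xi\bigr].$$

Wherever $X\ge L$, the right side is at most

$$-m^2W^2-\Xi^2+\sqrt2\,mW|\Xi|\le-\tfrac12m^2W^2<0.$$

At the centre $X<L$. So $X$ never exceeds $L$, and on every sphere

$$(1+2\kappa)a+b\le Y_\kappa\sqrt{1+2m^2W^2}.\tag{B.6}$$

*The vacuum equations.* Outside the body, use the variable $\lambda$ defined by $d\lambda=N\,dl$, and denote $d/d\lambda$ by a prime. Put

$$Q=NWb=\tfrac12W^2U',\qquad S=NWa=UWW'.$$

Note that $M=Q_s$. The combinations $\rho+p_r+2p_t$, $\rho-p_r$ and $\rho+p_r$ of Eqs. (B.2) give, respectively,

$$Q'=-\frac{m^2W^2}{2}\,\frac{1-U}{U},\qquad S'=1+\frac{m^2}{2}(W^2-r^2),\qquad W''=\frac{m^2W}{4U}\Bigl(\frac1U-e_1\Bigr).\tag{B.7}$$

The equation $p_r=0$, together with (A.3), gives

$$a^2+2ab=1-\delta,\qquad \delta=\frac{m^2W^2}{4}\Bigl(\frac1U-e_1+2e_2-2\Bigr)\le\frac{3m^2W^2}{4U}.\tag{B.8}$$

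By (A.3), $W$ is a convex function of $\lambda$. Since $W'=a/N\to1$ at infinity,

$$W'\le1,\qquad\text{that is,}\qquad a\le N.\tag{B.9}$$

For $D=1-U$, the first of Eqs. (B.7) yields

$$(W^2DD')'=W^2D'^2+m^2W^2D^2/U.$$

If $D\not\equiv0$ and $DD'\ge0$ at one point, then $D^2$ increases from there on, contrary to $D\to0$. So there are only two possibilities in the exterior:

- $M\le0$ and $U\ge1$ throughout;
- $M>0$, the function $U$ increases to 1, and $Q$ is positive and decreasing.

*A first bound on $U$.* Choose $\lambda=0$ on a sphere where $W$ takes its least value $W_0$ in the closed exterior region, and mark values there by the index 0. By hypothesis $mW_0\le10^{-2}$. By convexity, $a\ge0$ and $S\ge0$ for $\lambda\ge0$. We show that

$$1/U_0<194.\tag{B.10}$$

Only the case $M>0$ needs proof. Then $b_0>0$, and (B.6) gives $b_0^2\le10.002$. For $\lambda\ge0$ we have $U'\le2Q_0/W_0^2$. Let $U_1$ and $Q_1$ be the values at the point $\lambda=Q_0$. It follows that

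$$U_1\le U_0(1+2b_0^2).\tag{B.11}$$

Next, (A.3) and (B.7) imply $S'\ge1+Q'$, and hence $S\ge\lambda-Q_0$. Also $(UW^2)'=2(Q+S)$. For $\lambda\ge Q_0$ we therefore have

$$UW^2\ge2Q_0Q_1+(\lambda-Q_0)^2\ge2Q_1^2+(\lambda-Q_0)^2.$$

Integrating $(\ln U)'=2Q/UW^2$ to infinity gives

$$\ln\frac1{U_1}\le\int_0^\infty\frac{2Q_1\,dt}{2Q_1^2+t^2}=\frac{\pi}{\sqrt2}.\tag{B.12}$$

As $e^{\pi/\sqrt2}<9.23$, inequalities (B.11) and (B.12) prove (B.10).

*Proof of (7).* By (B.8) and (B.10),

$$\delta_0\le146\,m^2W_0^2<1.\tag{B.13}$$

Eq. (B.8) now excludes $a_0=0$. So the minimum of $W$ lies on the surface of the body and $a_s>0$. By convexity, $W'>0$ throughout the exterior. For $M>0$, a radially falling particle with energy $E\ge1$ per unit mass has $(dW/ds)^2=(E^2-U)W'^2>0$, so it meets no turning point.

Put $x=a_s\sqrt{1+4\kappa}$. Eliminating $b_s$ between (B.6) and (B.8), we find

$$x^2-2\sqrt{1+\kappa}\,L_s\,x+1-\delta_s\le0.$$

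Hence

$$x\ge\sqrt{1+\kappa}\,L_s-\sqrt{(1+\kappa)L_s^2-1+\delta_s}\ \ge\ \sqrt{1+\kappa}-\sqrt{\kappa+150\,m^2W_s^2}.$$

By (B.9), $N_s\ge a_s$. Outside the body $U\ge\min(U_s,1)$. This proves (7).

*Proof of (8).* Let $M>0$, and put

$$\zeta=\frac{2Q}{1-U},\qquad \mu=\frac m{N_s},\qquad \bar W=W_s+\lambda.$$

Since $W\le\bar W$ and $U\ge U_s$,

$$\zeta'=\frac{\zeta^2}{W^2}-\frac{m^2W^2}{U}\ \ge\ \frac{\zeta^2}{\bar W^2}-\mu^2\bar W^2.$$

The function $\bar\zeta=\bar W(1+\mu\bar W)$ solves the corresponding equation with equality. Suppose that $\eta=\zeta-\bar\zeta$ is positive on the surface. Then it stays positive and obeys $\eta'\ge2\mu\eta+\eta^2/\bar W^2$, so

$$\bigl(e^{2\mu\lambda}/\eta\bigr)'\le-e^{2\mu\lambda}/\bar W^2.$$

The integral of the right side diverges, which is impossible for positive $\eta$. Thus $\zeta_s\le\bar\zeta_s$, which is (8).

*Proof of (13).* Take $\kappa=1$ and $W_*=(8\pi\rho_0-m^2)^{-1/2}$. Inside the body, wherever $W\ge W_*$, Eqs. (B.4) and (B.5) give

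$$-\dot Y\ge a^2+\frac{W^2}{W_*^2}-1\ge2a\sqrt{\frac{W^2}{W_*^2}-1}.$$

Suppose that $W_s\ge1.8\,W_*$. Between the outermost sphere with $W=W_*$ and the surface, $Y$ must then drop by at least

$$2\int_1^{1.8}\sqrt{t^2-1}\,\frac{dt}{t}>1.02.$$

On the first sphere $Y<3.17$, by (B.6). On the surface, by (B.8) and (B.13),

$$Y_s=\frac{5a_s}{2}+\frac{1-\delta_s}{2a_s}\ge\sqrt{5(1-\delta_s)}>2.21.$$

The drop is therefore less than $0.96$. This contradiction proves (13).

## Appendix C. Construction of exact solutions

The equations are invariant under a common rescaling of all lengths and of $1/m$. We may therefore work with $W_g\approx1$ and let $m\to0$.

For $m=0$ we start from the Schwarzschild field with its general harmonic radius (see [11] and the references there):

$$U=1-\frac1W,\qquad r=W-\frac12+Cq(W),\qquad y=W(W-1)\Bigl(1+C\frac{dq}{dW}\Bigr),\tag{C.1}$$

$$q=(2W-1)\ln\frac{W}{W-1}-2=\sum_{k\ge1}\frac{2}{(2k+1)(2W-1)^{2k}}.$$

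Here $q>0$ and $dq/dW<0$. Also $y\to-C$ as $W\to1$. The parameter $C$ ranges over a compact interval.

*The distant field.* Let $\vartheta=r\,d/dr$, and put

$$u=\ln U,\qquad A=e^\psi=y/r^2,\qquad B=d\lambda/dr.$$

Eq. (B.3) is solved identically by

$$B=A\bigl(1+\tfrac12\vartheta\psi\bigr),\qquad W^2=r^2AB/U,\qquad V=B^2/U.$$

The first of Eqs. (B.7) and Eq. (B.8) become

$$\begin{aligned}
&\vartheta^2u+\vartheta u+\vartheta\psi\,\vartheta u=m^2r^2B^2\,\frac{U-1}{U^2},\\
&j^2=\frac{(\vartheta u)^2}{4}+\frac BA+\frac{m^2r^2}{4}\Bigl(1+\frac{2B^2}{U}-\frac{B^2}{U^2}-\frac{2B}{A}\Bigr),
\end{aligned}\tag{C.2}$$

where

$$j=\frac{S+Q}{rA}=1+\vartheta\psi+\frac{\vartheta^2\psi}{4+2\vartheta\psi}.$$

We take the root $j>0$. Eqs. (C.2) say that $\rho+2p_t=0$ and $p_r=0$. The conservation law, which follows from (2) and the Bianchi identity, then reads $\rho(a+b)=0$. Since $j>0$, it gives $\rho=0$. So (C.2) implies all the vacuum equations.

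Separating the linear terms, we write (C.2) as

$$\mathcal L_1u=F_1,\qquad\mathcal L_3\psi=F_3,\qquad\mathcal L_k=\vartheta^2+k\vartheta-m^2r^2.\tag{C.3}$$

Here the $F_k$ are analytic functions of $z=(u,\psi,\vartheta u,\vartheta\psi)$ and $m^2r^2z$, vanishing to second order at the origin.

On $r\ge R$, with $0\le m\le1/R$, introduce the weight and norm

$$w=\sqrt{R/r}\;e^{-m(r-R)/2},\qquad \|f\|=\sup\frac1w\Bigl(|f|+\frac{|\vartheta f|}{1+mr}\Bigr).$$

Direct differentiation gives $\mathcal L_kw\le-w/4$ for $k=1,3$. Let $|F|\le Kw$. By the maximum principle on expanding intervals, the problem $\mathcal L_kf=F$ with given $f(R)$ has a unique decaying solution, and $|f|\le(|f(R)|+4K)w$.

Interpolation on intervals of length $(1+mr)^{-1}$ in $\ln r$ bounds $\vartheta f$ as well. Hence $\|f\|\le\mathrm{const}\,(|f(R)|+K)$, with a constant independent of $m$ and $R$.

The function $(1+mr)^6w$ is uniformly bounded. So for two pairs $f=(u,\psi)$ and $\tilde f$ of small norm,

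$$|F_k(f)-F_k(\tilde f)|\le\mathrm{const}\,\bigl(\|f\|+\|\tilde f\|\bigr)\,\|f-\tilde f\|\,w.$$

For small boundary values, the contraction principle now gives a unique solution of (C.3) in a small ball whose radius is independent of $m$ and $R$.

The solution (C.1) has norm $O(1/R)$. Fix $R$ large and take $u(R)$, $\psi(R)$ from (C.1). We obtain exact vacuum fields that have the required decay and coincide with (C.1) at $m=0$. By the Arzelà–Ascoli theorem and uniqueness, they depend continuously on $(m,C)$, together with their derivatives, on bounded intervals of $r$.

*Continuation inwards.* With $U$ as the independent variable, (B.3) and (B.7) give

$$\frac{dQ}{dU}=-\frac{m^2W^4(1-U)}{4QU},\qquad \frac{dS}{dU}=\frac{W^2}{2Q}\Bigl[1+\frac{m^2}{2}(W^2-r^2)\Bigr],\qquad \frac{dW}{dU}=\frac{WS}{2QU},\tag{C.4}$$

$$\frac{dr}{dU}=\frac{y}{2QU},\qquad\frac{dy}{dU}=\frac{W^2r}{Q}.\tag{C.5}$$

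This system is regular for $Q,U>0$, whatever the signs of $r$ and $y$. Eq. (B.8) persists by analyticity, in the form

$$S(S+2Q)=UW^2\Bigl[1+\frac{m^2}{2}(W^2-r^2)\Bigr]-\frac{m^2}{4}(W^4-y^2).\tag{C.6}$$

*Joining to a body.* We stop at a chosen value $U_s$. Inside, we prescribe $N(l)$ and $W(l)$ so that they match the exterior in class $C^1$. Near the centre we always take

$$N=\mathrm{const},\qquad W=k^{-1}\sin kl,\qquad\text{so that}\quad G_0=3k^2,\quad G_1=G_2=-k^2.\tag{C.7}$$

The linear equation (B.3) has a solution regular at the centre, unique up to a factor, with $r,y>0$. Let $\sigma>0$ be its ratio $y/r$ on the surface. It remains to choose $C$ so that the exterior values satisfy

$$y_s=\sigma r_s,\qquad r_s>0.\tag{C.8}$$

By (B.3), $r$ then increases from 0 to $\infty$, and the field is regular. We define $\rho,p_r,p_t$ by (B.2) and check (5) and (6). Causality follows from Appendix A.

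There are two cases.

**I.** Let $0<\kappa\le1$ and $U_s=N_*^2$. As $m\to0$, the surface point $(a_s,b_s)$ tends to

$$P_*=\Bigl(N_*,\ \frac{1-N_*^2}{2N_*}\Bigr),$$

uniformly in $C$. At $N_*=N_\kappa$ we have $Y(P_*)=Y_\kappa$. For slightly greater $N_*$ we have $Y(P_*)<Y_\kappa$.

The line $Y=Y_\kappa$ touches the ellipse $\kappa a^2+b^2=\kappa$ at the point $(1+2\kappa,\kappa)/Y_\kappa$, whose abscissa exceeds $N_\kappa$. We can therefore choose a nearby point $P_1=(a_1,b_1)$, strictly inside the ellipse, with

$$Y(P_1)>Y(P_*),\qquad a_1>N_*,\qquad 0<b_1<b(P_*).$$

Follow (C.7) up to a point $(\bar a,0)$ with $a_1<\bar a<1$. Then move along the straight segment to $P_1$ with small constant $\dot a,\dot b$. Finally, move along the straight segment to $(a_s,b_s)$ with large constant $|\dot a|,\dot b$. The functions $W$, $N$ and the constant $k$ are recovered from $\dot W=aW$, $\dot N=bN$ and the surface values.

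On both segments $\dot a<0<\dot b$. Hence

$$W^2(G_0+G_1)=2ab-2\dot a>0,\qquad W^2(G_0+G_2)=1-a^2+b^2-\dot a+\dot b>0.$$

By (B.5), also $\kappa G_0-G_2>0$. On the first segment this holds because we move slowly inside the ellipse. On the second it holds because $-\dot Y$ is large. The three inequalities hold in (C.7) as well. We fix the speeds independently of $m$, so they hold with a margin independent of $m$.

To satisfy (C.8), use (C.1). For large negative $C$ we have $r_s<0<y_s$, and for large positive $C$ we have $y_s<0<r_s$. The segment joining these points in the $(r_s,y_s)$ plane avoids the closed negative quadrant. These properties persist for small $m$. Thus $y_s-\sigma r_s$ vanishes at some intermediate $C$, and $r_s>0$ there.

The interior geometry converges as $m\to0$, and $r_s$ stays bounded. So $e_1$, $e_2$ and $1/U$ are bounded, and the mass terms in (B.2) are $O(m^2)$. Conditions (5) and (6) therefore hold for small $m$. This proves (11).

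**II.** Let $\kappa>1$, $U_s=\chi m^2/4$ and $|C|\le1$. We first control the exterior on $U_s\le U\le\frac12$. All estimates are uniform in $C$.

As long as $\frac14\le Q\le1$ and $\frac12\le W\le3$, put $\bar y(U)=\max_{[U,1/2]}|y|$. Eqs. (C.5) give

$$|r|\le\mathrm{const}\,(1+\bar y)\ln\frac1U,\qquad \bar y(U)\le\mathrm{const}\Bigl[1+\int_U^{1/2}\bar y(t)\ln\frac1t\,dt\Bigr].$$

The logarithm is integrable, so Gronwall's inequality yields

$$y=O(1),\qquad r=O\bigl(\ln(1/U)\bigr).\tag{C.9}$$

The first of Eqs. (C.4) gives $Q=\frac12+o(1)$, since $m^2\ln U_s\to0$. By (C.6), $S+Q$ cannot vanish, and

$$S=\sqrt{\tfrac14+UW^2}-\tfrac12+o(1)\,U+O(m^2).$$

The equation for $W$ thus differs from its form at $m=0$, which is uniformly Lipschitz in $W$, by $o(1)+O(m^2/U)$. The integral of this error tends to zero. Hence

$$Q=\tfrac12+o(1),\qquad W=\frac1{1-U}+o(1).\tag{C.10}$$

The assumed bounds on $Q$ and $W$ are therefore never reached, and the solution extends down to $U_s$.

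The differences of $r$ and $y$ from their values (C.1) obey (C.5), with small initial data and with sources $o(1)/U$ and $o(1)\ln(1/U)$. The same Gronwall estimate shows that $y$ converges uniformly. In particular,

$$y_s=-C+o(1).\tag{C.11}$$

Moreover $S_s=O(m^2)$, so $a_s=O(m)$, while $b_s$ is of order $1/m$.

We build the interior from three pieces, listed from the surface inwards.

1. A layer in which $b=b_s$ and $a$ runs between $a_s$ and 0 with $|\dot a|=b_s^2$. Its thickness is $O(m^3)$. Across it $N$ and $W$ change by factors $1+o(1)$.

2. A cylinder $W=W_c=1+o(1)$, on which
$$N\frac{d^2N}{dl^2}=\frac{(\kappa-1)m^2}{4},\qquad\text{so that}\quad\Bigl(\frac{dN}{dl}\Bigr)^2=\frac{(\kappa-1)m^2}{2}\ln\frac{N}{N_c}.\tag{C.12}$$
The constant $N_c>0$ is fixed by matching, and the cylinder ends where $N=N_c$. Its length is at most $\mathrm{const}\cdot N_s/m=O(1)$.

3. The hemisphere (C.7), with $k=1/W_c$ and $N=N_c$.

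This interior depends continuously on $C$. Both $N$ and $r$ are non-decreasing in it, so (B.3) gives $y\le2Nrl$. Hence $\sigma=O(m)$, and by (C.9) and (C.11)

$$y_s-\sigma r_s=-C+o(1).$$

This expression vanishes at some $C=o(1)$, which we now fix.

For this $C$ we have $y_s=O(m|\ln m|)$. By (C.5) and (C.9), $|y|\le|y_s|+\mathrm{const}\cdot U\ln(1/U)$. For any fixed small $U_1$ it follows that

$$r_s=r(U_1)+O(m\ln^2m)+O\bigl(U_1\ln(1/U_1)\bigr).$$

Letting first $m\to0$ and then $U_1\to0$, we find $r_s\to\frac12$. So (C.8) holds.

For $U=O(m^2)$, Eq. (C.6) now becomes

$$S=U-\tfrac14m^2+o(m^2).\tag{C.13}$$

Thus $a_s<0$, and $W$ has a minimum in vacuum at $U=(1+o(1))m^2/4$. The metric is smooth there and $dr/dl>0$.

It remains to check the matter. On the hemisphere, $r$ is a bounded multiple of a fixed smooth function of $kl$ that vanishes at the centre. In the other two pieces, $r\le r_s$ and $dr/dl\le2r_sl/W^2$. Hence $e_1$ and $e_2$ are bounded. Write $h=m^2/4U$. Up to terms $O(m^2)$, Eqs. (B.1) and (B.2) give:

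| | $8\pi\rho$ | $8\pi p_r$ | $8\pi p_t$ |
|---|---|---|---|
| layer | $h+(1+2b_s^2)/W^2$ | $h+(2ab_s-1)/W^2$ | $h$ |
| cylinder | $h+1/W_c^2$ | $h-1/W_c^2$ | $\kappa h$ |
| hemisphere | $h+3/W_c^2$ | $h-1/W_c^2$ | $h-1/W_c^2$ |

In the layer $ab_s=O(1)$, while $b_s\to\infty$. For small $m$, each row therefore satisfies $|p_r|<\rho$ and $-\rho<p_t<\kappa\rho$. These inequalities imply (5) and (6). Together with (C.10) and (C.13), they prove (12) and the statement that follows it.
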